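\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\ve}{\varepsilon}
\newcommand{\RRR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Self-similar bodies invisible in 2 and 3 directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Plakhov and Roshchina proved that a solid fractal body with a mirror surface can be invisible in any two directions in the plane, and in three orthogonal directions in space. We give a short proof of both statements by means of a different construction. The body consists of homothetic copies of a single cell, each of which throws the incident light back onto smaller copies. The same proof gives a body invisible in $n$ orthogonal directions in $\RRR^n$ for every $n\ge2$.
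\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 37D50, 49Q10}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} Billiards, invisible bodies, geometrical optics, parabolic mirrors, self-similarity.}
\end{quote}

\section{Introduction}

An opaque object can be hidden from a distant observer by mirrors that lead the light around it and put every ray back on its original line. With several observers the task is harder, since the mirrors installed for one of them are in plain view of the others.

In geometrical optics this is a question about billiards, and it grew out of Newton's problem of least resistance. Bodies invisible in one direction were found by Aleksenko and Plakhov \cite{AP}. Plakhov and Roshchina \cite{PR1} constructed a three-dimensional body invisible in two orthogonal directions and showed that no body is invisible in all directions. In \cite[Theorems 2 and 3]{PR2} they allowed infinitely many pieces and obtained solid bodies invisible in any two directions in the plane and in three orthogonal directions in space.

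In this article we give a simpler proof of these two theorems. In \cite{PR2} the pieces change shape from step to step, following two sequences tied by a nonlinear recursion, and in space the trajectories have to be traced, case by case, among six interlocking families of mirrors. Here we use one set, called a \emph{cell}, placed in a box. A ray that enters the box parallel to an edge and hits the cell is sent \emph{back}, to the centre of the face through which it came. At that point we attach a smaller box with a smaller copy of the cell, which restores the direction of the ray. Repeating this gives a tree of boxes. No two cells of a tree shade each other, so it is enough to follow a ray through one box and its neighbour. This argument is the same for all dimensions and angles; only the cell has to be chosen.

Section~\ref{s:prelim} gives the definitions and describes the ideas taken from earlier work. In Section~\ref{s:2dir} we show how a cell produces an invisible body and find a cell for two directions. A cell for three directions is given in Section~\ref{s:3dir}, and Section~\ref{s:summary} lists some remaining questions.

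\section{Invisible bodies and parabolic mirrors}\label{s:prelim}

We work in the setting of \cite{PR2}. A \emph{piece} is the closure of a bounded domain in $\RRR^n$ with piecewise smooth boundary. The boundary points at which it is smooth are \emph{regular}. The others are \emph{singular} and lie in finitely many submanifolds of dimension at most $n-2$. A \emph{solid fractal body} is a bounded union of an infinite sequence of disjoint pieces whose diameters tend to zero.

A particle moves uniformly outside the body and is reflected specularly at regular points. If it hits a singular point, its further motion is undefined. Billiard paths remain billiard paths when they are reversed, and when a homothety is applied to both the path and the body.

\begin{definition}
A body is \emph{invisible in the direction} $v$ if a particle arriving from infinity in this direction either hits a singular point or, after finitely many reflections, leaves along its original line with its original velocity, and if the first alternative occurs only for a set of lines of measure zero.
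\end{definition}

The only outside fact that we need is the focal property. A parabola, or a paraboloid of revolution, bounds an open convex region containing its focus. A particle that comes from infinity in this region, parallel to the axis, is reflected towards the focus.

Several ideas below have been used before. Two confocal parabolic mirrors turn a parallel flow into a homothetic parallel flow. This is the classical principle of Mersenne's telescope; it is applied with ratio $-1$ in \cite{PR1} and with positive ratios in \cite{PR2}, and is recorded for general ratios in \cite{PTT}. Undoing the displacement of the rays by a second copy of the device goes back to \cite{AP}. The plan of hiding each added mirror by smaller ones, indefinitely, is that of Plakhov \cite{P}. He carries it out in the plane, for finitely many directions whose angles are commensurable with $\pi$, with mirrors obtained from a differential equation and estimates near caustics. What we add is the notion of a cell, which reduces each step of such a procedure to a homothety.

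\section{Body invisible in two directions}\label{s:2dir}

\subsection{A fractal body grown from a cell}\label{ss:tree}

In this subsection $n\ge2$ is arbitrary. Fix a basis $v_1,\dots,v_n$ of $\RRR^n$, not necessarily orthogonal. Let $x_1,\dots,x_n$ be the coordinates in this basis, and let $Q$ be the parallelepiped $|x_k|\le1$, $k=1,\dots,n$.

\begin{definition}\label{d:cell}
A \emph{cell} is a nonempty finite union $K$ of disjoint pieces such that
\begin{itemize}
\item[(i)] $K=-K$, and $0<|x_k|<1$ for all $x\in K$ and all $k$;
\item[(ii)] if a particle enters $Q$ through a face $x_k=\pm1$, moving parallel to $v_k$, and first meets $K$ at a regular point $P$, then it is reflected towards the centre $F$ of that same face, and the segment $PF$ meets $K$ only at $P$.
\end{itemize}
\end{definition}

Suppose that a cell $K$ is given. By compactness there is $\eta\in(0,\frac12]$ such that
\begin{equation}\label{eta}
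\eta\le|x_k|\le1-\eta\qquad\text{for all } x\in K \text{ and all } k.
\end{equation}
Put $\ve=\eta/4$. A \emph{box} is a set $C=c+rQ$ with $r>0$, and its cell is $K_C=c+rK$. Since $K=-K$, a homothety of positive or negative ratio takes boxes to boxes and their cells to the corresponding cells.

Let a box $C$ lie in an open coordinate orthant. Of its two faces $x_k=\text{const}$, the one with larger $|x_k|$ will be called its $k$th \emph{outer face}. The $k$th \emph{child} of $C$ is its image under the homothety of ratio $-\ve$ about the centre of this face. Thus the child is a small box attached to the middle of the face from outside (see Fig.~\ref{fig}\,(a)).

We start with the $2^n$ translates of $Q$ centred at $(\pm3,\dots,\pm3)$ and add their children, the children of these, and so on. Since $1+2\ve+2\ve^2+\dots<2$,
\begin{equation}\label{double}
\text{all descendants of a box } c+rQ \text{ lie in } c+2rQ.
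\end{equation}
Hence each open orthant contains one bounded tree of boxes. From now on we consider only the boxes of these trees, and we put
$$
B=\bigcup_C K_C .
$$

\begin{figure}[h]
\centering
\newcommand{\cellbox}{%
\draw[thin] (-1.5,-1.5) rectangle (1.5,1.5);
\foreach \ang in {0,90,180,270}{
\fill[gray,rotate=\ang] (0.25,0.25)--(0.516,0.25)--(0.54,0.4)--(0.586,0.586)--(0.4,0.54)--(0.25,0.516)--cycle;}}
\begin{tikzpicture}[scale=1.4]
\cellbox
\begin{scope}[shift={(0,1.8)},scale=0.2]\cellbox\end{scope}
\begin{scope}[shift={(1.8,0)},scale=0.2]\cellbox\end{scope}
\draw[thin] (-0.06,2.1) rectangle (0.06,2.22);
\draw[thin] (0.3,1.74) rectangle (0.42,1.86);
\draw[thin] (1.74,0.3) rectangle (1.86,0.42);
\draw[thin] (2.1,-0.06) rectangle (2.22,0.06);
\draw[red,->] (0.5,2.5)--(0.5,0.5625)--(-0.1,1.6875)--(-0.1,-1.9);
\fill (0,1.5) circle (0.02);
\node at (0.66,2.35) {$\ell$};
\node at (0.25,-1.78) {$H(\ell)$};
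\node at (0.76,0.66) {$P$};
\node at (0.23,1.35) {$F$};
\node at (-1.25,1.25) {$C$};
\node at (-0.5,1.9) {$D$};
\node at (-1.3,-1.85) {(a)};
\end{tikzpicture}
\hspace{4mm}
\begin{tikzpicture}[scale=0.72]
\begin{scope}[cm={1,0,0.5,0.866,(0,0)}]
\draw[thin] (-3,-3)--(3,-3)--(3,3)--(-3,3)--cycle;
\foreach \sg in {1,-1}{
\fill[gray,scale=\sg] (-2,-2)--(-1.8,-1.935)--(-1.6,-1.888)--(-1.4,-1.858)--(-1.4,-1.4)--(-1.858,-1.4)--(-1.888,-1.6)--(-1.935,-1.8)--cycle;
\fill[gray,scale=\sg] (2,-2)--(1.7,-1.76)--(1.4,-1.535)--(1.4,-1.4)--(1.535,-1.4)--(1.76,-1.7)--cycle;}
\draw[red,->] (-1.6,-3.8)--(-1.6,-1.888)--(0,-3);
\draw[thick,->] (-3,-3)--(-2,-3) node[below left] {$a$};
\draw[thick,->] (-3,-3)--(-3,-2) node[left] {$b$};
\node[below] at (0,-3) {$F$};
\node at (-1.1,-1.0) {$W$};
\end{scope}
\node at (-4.2,-3.9) {(b)};
\end{tikzpicture}
\caption{(a) A box with its children and grandchildren, and the first half of a trajectory; the ratio $\ve$ is exaggerated. (b) A cell for two non-orthogonal directions.}
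\label{fig}
\end{figure}

\begin{proposition}\label{p:sep}
{\rm(a)} Distinct boxes have disjoint interiors.

{\rm(b)} A line parallel to $v_k$ that meets $K_C$ meets exactly one other cell. This is the cell of the box $C'$ obtained from $C$ by changing the sign of $x_k$.
\end{proposition}

\begin{proof}
Take two distinct boxes of one tree. We may suppose that it lies in the positive orthant, as only \eqref{eta} will be used about $K$. Translate and rescale so that their last common ancestor, which may be one of the two, becomes $Q$. Let $T_j$ be the union of its $j$th child $(1+\ve)v_j+\ve Q$ and all descendants of that child. Either one of our boxes is $Q$ and the other lies in some $T_j$, or they lie in $T_i$ and $T_j$ with $i\ne j$.

The minimum of a coordinate over a box does not decrease on passing to a child. Together with \eqref{double} this gives
$$
T_j\subset\{x_j\ge1\}\cap(v_j+3\ve Q).
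$$
So $T_j$ misses the interior of $Q$. Moreover $3\ve<\eta\le\frac12$. Therefore a point of $T_j$ differs from a point of $K$ in every coordinate, by \eqref{eta}, and from a point of $T_i$ in both $x_i$ and $x_j$. This proves (a). It also shows that points of two cells of one tree differ in at least two coordinates, so a line parallel to $v_k$ meets at most one cell in each orthant.

The line in (b) passes through just two open orthants, those of $C$ and $C'$. Finally, $C'$ is a translate of $C$ along $v_k$, and so $K_{C'}$ is a translate of $K_C$ along $v_k$.
\end{proof}

In particular the cells are disjoint, and $B$ is a solid fractal body.

\begin{proposition}\label{p:inv}
The body $B$ is invisible in the directions $\pm v_1,\dots,\pm v_n$.
\end{proposition}

\begin{proof}
Fix $k$ and regard $v_k$ as pointing vertically upwards. Let $\ell$ be a vertical line meeting $B$. It meets exactly two cells: $K_C$ above the hyperplane $x_k=0$ and $K_{C'}$ below it. Let $P$ and $P'$ be the highest and the lowest points of $\ell\cap B$, and suppose first that both are regular.

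A particle falling along $\ell$ is reflected at $P$ towards the centre $F$ of the $k$th outer face of $C$. Let $H$ be the homothety of ratio $-\ve$ about $F$; it takes $K_C$ to the cell of the child $D=H(C)$. Apply $H$ to the path travelled up to $F$, and reverse the result. We get a path that leaves $F$ along the extension of $PF$, is reflected by $K_D$ at $H(P)$, and then falls along the vertical line $H(\ell)$, meeting $K_D$ only at $H(P)$. No other cell interferes: the segment from $P$ to $H(P)$ lies in $C\cup D$, which contains no points of other cells by Proposition~\ref{p:sep}\,(a), and the only other cell on $H(\ell)$ lies below $x_k=0$ by Proposition~\ref{p:sep}\,(b). Thus the particle reaches the hyperplane $x_k=0$ along $H(\ell)$.

In the same way, a particle rising along $\ell$ is reflected at $P'$ and $H'(P')$ and reaches $x_k=0$ along $H'(\ell)$. Here $H'$ is the homothety of ratio $-\ve$ about the centre $F'$ of the $k$th outer face of $C'$. Since $F$ and $F'$ lie on one vertical line, $H'(\ell)=H(\ell)$. Hence each of the two paths, when reversed, continues the other. Both particles make four reflections and leave along $\ell$ with their original velocities.

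If $P$ or $P'$ is singular, the same argument shows that the falling particle hits a singular point at $P$ or at $H'(P')$, and similarly for the rising one. As there are countably many pieces, such lines $\ell$ form a set of measure zero.
\end{proof}

\subsection{A cell for two arbitrary directions}\label{ss:plane}

Let two directions in the plane be given. If they are parallel, replace one of them by any transversal direction; by Proposition~\ref{p:inv} nothing is lost. Choose $v_1,v_2$ of length $3$ in these directions, so that $Q$ is a rhombus with side $6$. We place a small piece near each of its vertices (Fig.~\ref{fig}\,(b)). Like the corner pieces in \cite{PR2}, it has one parabolic side for each of the two flows.

Take a vertex as the origin, let $a$ and $b$ be the unit vectors along the sides issuing from it, and write $(s,t)$ for the point $sa+tb$. Then $Q=[0,6]^2$, and the midpoint of the side $t=0$ is $F=(3,0)$. Consider the parabola through $(1,1)$ that reflects particles with velocity $b$ towards its focus $F$. It is a graph $t=\varphi(s)$, and the convex region that it bounds is $t<\varphi(s)$.

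The tangent at $(1,1)$ is parallel to the sum of the unit velocities before and after the reflection, that is, to $b+(2a-b)/d$, where $d=|2a-b|$. By the triangle inequality $1<d<3$, and therefore
$$
0<\varphi'(1)=\frac{d-1}{2}<1 .
$$
Choose $\delta\in(0,1)$, the same for all four vertices, so that $0<\varphi'<1$ on $[1,1+\delta]$. Then $1<\varphi(s)<s$ for $1<s\le1+\delta$, and
$$
W=\{(s,t)\in[1,1+\delta]^2:\ t\ge\varphi(s),\ s\ge\varphi(t)\}
$$
is a quadrilateral bounded by two parabolic arcs and two segments. It does not depend on which of the two vectors is called $a$. Let $K$ be the union of the four quadrilaterals.

Condition (i) of Definition~\ref{d:cell} holds, because opposite vertices carry opposite quadrilaterals, and $K$ avoids the sides and the midlines of $Q$. To check (ii), consider a particle that enters through a side, parallel to the adjacent sides, and meets $K$. Take the nearer end of this side as the origin, with $a$ along the side. Then the particle has velocity $b$ and coordinate $s\in[1,1+\delta]$. It first meets $K$ at $P=(s,\varphi(s))$; this point is in $W$ since $1\le\varphi(s)\le s$ and $\varphi(\varphi(s))\le s$. If $P$ is regular, the particle is reflected towards $F$. Apart from $P$, the segment $PF$ lies in the region $t<\varphi(s)$, so it misses $W$. It also lies in $[0,3]^2$, so it misses the other three quadrilaterals.

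Thus $K$ is a cell, and Proposition~\ref{p:inv} gives the following result.

\begin{theorem}\label{t:2D}
Any two directions in the plane are directions of invisibility of some solid fractal body.
\end{theorem}

\section{A body invisible in 3 directions}\label{s:3dir}

For orthogonal directions a cell can be written down explicitly. In $\RRR^3$ it is a cube with concave paraboloidal faces, from which three central slabs have been removed. We treat all dimensions at once.

\begin{theorem}\label{t:3D}
Any three mutually orthogonal directions in $\RRR^3$ are directions of invisibility of some solid fractal body. The same holds for $n$ mutually orthogonal directions in $\RRR^n$, for every $n\ge2$.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_n$ be unit vectors in the given directions, and let $y_1,\dots,y_n$ be the corresponding Cartesian coordinates. Put $v_k=\frac{n+1}{2}e_k$, so that $Q$ is the cube $|y_k|\le\frac{n+1}2$, and let
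$$
K=\Bigl\{y\in[-1,1]^n:\ \ \frac14\le|y_k|\le\frac12+\frac1{2n}\sum_{j\ne k}y_j^2\quad\text{for } k=1,\dots,n\Bigr\}.
$$
By Proposition~\ref{p:inv} it suffices to show that $K$ is a cell.

The upper bounds are less than $1$ on $[-1,1]^n$, so $K$ is a compact subset of $(-1,1)^n$. It contains $[\frac14,\frac12]^n$ and satisfies (i). At a point of $K$, at most one of the two inequalities with index $k$ is an equality, and the corresponding normal is $e_k$ or $\pm e_k-\frac1n\sum_{j\ne k}y_je_j$. These normals are linearly independent, by diagonal dominance. Hence the bounding surfaces meet transversally, $K$ is a finite union of disjoint pieces, and its regular points are those where exactly one equality holds.

By symmetry, it is enough to check (ii) for a particle with velocity $-e_n$. Write $y=(u,y_n)$ and $h(u)=\frac12+\frac{|u|^2}{2n}$. If $(u,y_n)\in K$, then $P=(u,h(u))$ is also in $K$, because increasing $|y_n|$ only increases the upper bounds for the other coordinates. So the particle first meets $K$ at $P$, on the paraboloid $y_n=h(u)$. The focus of this paraboloid is $F=(0,\frac12+\frac n2)$, the centre of the top face of $Q$. If $P$ is regular, the particle is reflected towards $F$. Apart from $P$, the segment $PF$ lies in the region $y_n>h(u)$, which contains no points of $K$.
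\end{proof}

\begin{remark}
For $n=3$ we have $Q=[-2,2]^3$ in the coordinates $y$, and one may take $\eta=1/8$ and $\ve=1/32$.
\end{remark}

\begin{remark}
As in \cite{PR2}, the body is not closed. One may add to it the set $Z=\overline B\setminus B$, regarding its points as singular, without affecting the theorems. Indeed, by \eqref{double}, for each $m$ the set $Z$ is covered by $2^nn^m$ translates of $2\ve^mQ$. Since $n\ve^{n-1}<1$, almost every line parallel to $v_k$ misses $Z$. So for almost every $\ell$ in the proof of Proposition~\ref{p:inv}, both $\ell$ and $H(\ell)$ miss $Z$. The segment from $P$ to $H(P)$ lies in the interior of $C\cup D$, which also misses $Z$, and likewise for $P'$.
\end{remark}

\section{Summary}\label{s:summary}

Both theorems of \cite{PR2} on solid bodies follow from one statement: a cell for a basis generates a body invisible along the vectors of that basis. In the resulting body all pieces are homothetic to finitely many shapes, and almost every ray in a direction of invisibility makes either no reflections or four. Theorem~\ref{t:3D} also confirms the extension to dimensions $n>3$ anticipated in the last section of \cite{PR2}.

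Two questions raised there are not settled by our construction. The first is whether three non-orthogonal directions in space can be directions of invisibility. Orthogonality plays no role in Subsection~\ref{ss:tree}, so one may ask which bases of $\RRR^3$ admit a cell. The second is whether $n$ directions in $\RRR^n$ can be achieved with finitely many pieces. Our trees cannot simply be truncated, since every cell relies on its children to catch the light that it reflects.

\end{document}
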